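\documentclass{amsart}
\usepackage{amsmath,amssymb,enumitem}
\usepackage[colorlinks=true]{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{definition}[theorem]{Definition}
\renewcommand{\phi}{\varphi}
\renewcommand{\rho}{\varrho}
\renewcommand{\div}{\operatorname{div}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\eps}{\varepsilon}
\newcommand{\pt}{\partial_t}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\EE}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\E}{\mathcal E}
\newcommand{\T}{\mathcal T}
\newcommand{\HH}{\mathcal H}
\newcommand{\X}{\mathcal X}
\newcommand{\Z}{\mathcal Z}
\newcommand{\D}{\mathcal D}
\newcommand{\Q}{\mathcal Q}
\newcommand{\OT}{{\Omega_T}}
\newcommand{\Ob}{{\overline\Omega}}
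\newcommand{\jump}[1]{[\![#1]\!]}
\newcommand{\step}[1]{\medskip\noindent\textbf{#1}}

\title[On the sharp-interface limit with inhomogeneous elasticity]{On the sharp-interface limit of the Cahn--Larch\'e and Cahn--Hilliard--Biot models with inhomogeneous elasticity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the limit of vanishing interface width in the Cahn--Larch\'e and Cahn--Hilliard--Biot systems when the elastic moduli, and all other material parameters, depend on the phase. For such materials the limit has been derived by formal asymptotics, whereas the known proofs use a constant elasticity tensor. In every dimension and for arbitrary contrast, we show that variational solutions converge along subsequences, globally in time, to a varifold solution of a Mullins--Sekerka problem with the Eshelby tensor in the Gibbs--Thomson law. The interfacial energy is equipartitioned, and at almost every time the limit interface is an average of integer rectifiable varifolds, up to the boundary. For the Cahn--Larch\'e system in two and three dimensions with well-prepared data, we further prove that the whole family converges to the classical solution of the limit problem for as long as that solution exists.
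\end{abstract}

\maketitle

\section{Introduction}

In this paper, we determine the sharp-interface limit of the Cahn--Larch\'e system \cite{Garcke03} and of its poroelastic extension, the Cahn--Hilliard--Biot system \cite{SBNR}, for two phases with different elastic moduli. This case is called inhomogeneous elasticity.

A difference in stiffness is often the reason for using these models. It affects the shape and the coarsening of precipitates in alloys \cite{LLJ}, and it distinguishes a tumor from the surrounding tissue \cite{Fritz,GLS}. Matched asymptotic expansions were carried out by Leo, Lowengrub and Jou \cite{LLJ} for alloys and by Storvik and Bringedal \cite{SB} for the Biot coupling. They predict a Mullins--Sekerka problem in which the jump of the Eshelby tensor enters the Gibbs--Thomson law.

There are two kinds of rigorous results for the Cahn--Hilliard equation. Chen \cite{Chen} proved global convergence to varifold solutions, and Alikakos, Bates and Chen \cite{ABC} proved convergence to classical solutions. For a constant elasticity tensor, the first result was extended to the Cahn--Larch\'e system by Garcke and Kwak \cite{GK}, see also \cite{Kwak}, and the second by Abels and Schaubeck \cite{AS}. For inhomogeneous elasticity, Garcke \cite{Garcke08} identified the $\Gamma$-limit of the energy and the limit of minimizers. We know of no unconditional convergence result for the evolution in this case, and of none for the Biot coupling.

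We prove results of both kinds without any restriction on the contrast. Theorem \ref{T:global} gives global convergence for the Cahn--Hilliard--Biot system, which contains the Cahn--Larch\'e system. It includes equipartition of energy and integrality, which are not part of the solution concept of \cite{Chen,GK}. Theorem \ref{T:classical} gives convergence of the Cahn--Larch\'e system to classical solutions. It only asks that the initial data and their energies converge, whereas the data in \cite{ABC,AS} come from a high-order expansion. Unlike those works, we obtain no rate.

The starting point is the compactness argument in the existence proof of Fritz \cite{Fritz}. There, the strain converges strongly because the momentum balance can be tested with the displacement error, as in \cite{GLS}. The pressure then converges strongly because it is bounded in $H^1$ while the fluid content is compact in a dual space; see \cite{AGH} for a related argument. We perform the two tests simultaneously. The Biot--Willis terms then cancel, no derivative of the phase field is needed, and the argument survives the formation of a sharp interface. This identifies the limit of the Eshelby tensor. The surface energy and the comparison with classical solutions require further arguments, which we outline in Subsection \ref{S:discussion}.

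The article is organized as follows. Section \ref{S:pre} collects notation and known tools, and Section \ref{S:model} presents the two models. In Section \ref{S:main}, we state the results and reduce the global one to a theorem on time-independent phase fields. That theorem is proved in Section \ref{S:static}. Section \ref{S:classical} treats classical solutions.

\section{Notation and preliminaries}\label{S:pre}

Let $\Omega\subset\R^d$, $d\ge2$, be a smooth bounded domain, $T>0$ and $\OT=(0,T)\times\Omega$. We write $(f,g)_\Omega=\int_\Omega fg$, $\langle f\rangle$ for the mean, and $x\lesssim y$ for $x\le Cy$. Balls are closed, $\HH=\HH^{d-1}$ is the Hausdorff measure, and $(\nabla X)_{ij}=\partial_jX_i$. A field $X\in C^1(\Ob)^d$ is \emph{tangential} if its normal component vanishes on $\partial\Omega$.

We fix $\Psi(s)=\frac12(1-s^2)^2$ and $\gamma=\int_{-1}^1\sqrt{2\Psi}=\frac43$. For an interface width $\ell\in(0,1]$, the energy density, the discrepancy and the capillary stress are
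\[
e_\ell(\phi)=\tfrac\ell2|\nabla\phi|^2+\tfrac1\ell\Psi(\phi),\quad
\xi_\ell(\phi)=\tfrac\ell2|\nabla\phi|^2-\tfrac1\ell\Psi(\phi),\quad
K_\ell(\phi)=e_\ell I-\ell\nabla\phi\otimes\nabla\phi .
\]
A varifold $V$ is a finite Radon measure on $\Ob\times(S^{d-1}/\pm)$. Its first marginal is $\|V\|$, and $\delta V(X)=\int(I-\nu\otimes\nu):\nabla X\,dV$. Varifolds converge in the weak-$*$ sense. We set $V_\ell(\phi)=e_\ell(\phi)\,dx\otimes\delta_{\nu}$, where $\nu=\nabla\phi/|\nabla\phi|$, or a fixed direction where $\nabla\phi=0$. Then
\begin{equation}\label{E:KV}
K_\ell=(I-\nu\otimes\nu)e_\ell-\xi_\ell\,\nu\otimes\nu .
\end{equation}
If $\ell_j\to0$, $\phi_j\to\phi$ in $L^1$ and $V_{\ell_j}(\phi_j)\to V$, the Modica--Mortola inequality gives $\phi\in BV(\Omega;\{\pm1\})$ and $\gamma\HH\llcorner J_\phi\le\|V\|$, where $J_\phi$ is the jump set. We refer to \cite{AFP} for standard facts on $BV$ functions.

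We call $V$ an \emph{integral interface for $\phi$} if $V=\gamma\,\mathsf n\,\HH\llcorner\Sigma\otimes\delta_{\nu_\Sigma}$, where $\Sigma$ is countably rectifiable with normal $\nu_\Sigma$, $J_\phi\subset\Sigma\subset\Ob$, and the multiplicity $\mathsf n$ is a positive integer that is odd exactly on $J_\phi$, up to $\HH$-null sets.

We use the following known results.
\begin{enumerate}[label=(P\arabic*),leftmargin=1cm]
\item\label{P:Meyers} (Higher integrability \cite{HMW}.) Let $\mathbb A(x)$ be a measurable, bounded, uniformly positive elasticity tensor. There is $r>2$, depending only on $\Omega$ and the bounds, such that the solution $u\in H^1_0(\Omega)^d$ of $\div(\mathbb A\eps(u))=\div F$ satisfies $\|\nabla u\|_{L^s}\lesssim\|F\|_{L^s}$ for $2\le s\le r$. We take $r\le 2d/(d-1)$, so that $r\le4$ and $H^1\subset L^r$.
\item\label{P:Bes} (Besicovitch covering \cite{AFP}.) For finite Radon measures $\lambda,\lambda'$ on $\R^d$ and $\Lambda>0$, we have $\lambda'(B_t(x))\le\Lambda\lambda(B_t(x))$ for all $t\le1$, except for $x$ in a set of $\lambda$-measure at most $C_d\Lambda^{-1}\lambda'(\R^d)$.
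\item\label{P:Preiss} (Preiss \cite{Preiss}.) If $\lim_{t\to0}t^{1-d}\lambda(B_t(x))$ exists in $(0,\infty)$ for $\lambda$-a.e.\ $x$, then $\lambda=\vartheta\HH\llcorner\Sigma$ with $\Sigma$ countably rectifiable.
\item\label{P:Young} (Young measures \cite{Balder}.) Let $y_j$ be measurable maps from $(0,T)$ to a Polish space, with $\sup_j\int F_0(y_j)\,dt<\infty$ for some $F_0\ge0$ with compact sublevel sets. Along a subsequence, there is a measurable family of probability measures $\PP_t$, concentrated for a.e.\ $t$ on the cluster points of $(y_j(t))_j$, such that
\[
\int_0^T\PP_t[F(t,\cdot)]\,dt\le\liminf_j\int_0^TF(t,y_j(t))\,dt
\]
for all measurable $F\ge0$ that are lower semicontinuous in $y$. Here $\PP_t[\cdot]$ is the average. The integrals converge to the left-hand side if $F$ is continuous in $y$ and $F(\cdot,y_j)$ is uniformly integrable.
\end{enumerate}
We also need a version of Allard's strong constancy lemma \cite{Allard86}. The proof follows \cite{DPR}.

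\begin{lemma}\label{L:constancy}
Let $U\subset\R^{d-1}$ be an open ball and let $F_i$ be bounded in $L^1(U)$ and converge to a constant $c$ in distributions. If $|\int F_i\div Y|\le o(1)\|\nabla Y\|_{L^\infty}$ uniformly in $Y\in C^1_c(U)^{d-1}$, then $F_i\to c$ in measure.
\end{lemma}

\begin{proof}
By the Hahn--Banach theorem, $\nabla F_i=\div H_i$ with matrix measures $H_i$ whose mass tends to zero. After mollifying at a small enough scale, we may assume that $F_i,H_i$ are smooth on the support of a given $\eta\in C_c^\infty(U)$. Then
\[
\eta F_i=\Delta^{-1}\div\div(\eta H_i)+\Delta^{-1}\div(F_i\nabla\eta-H_i\nabla\eta).
\]
The first term tends to zero in measure by the weak $(1,1)$ estimate for singular integrals. The second is the convolution of an $L^1_{\rm loc}$ kernel with an $L^1$-bounded sequence of fixed compact support, which tends to $c\nabla\eta$ in distributions. Hence it tends to $c\eta$ in $L^1_{\rm loc}$.
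\end{proof}

\section{Mathematical modeling}\label{S:model}

\subsection{Diffuse-interface system}
The unknowns are the phase field $\phi$ with pure phases $\pm1$, the chemical potential $\mu$, the displacement $u$ with strain $\eps(u)=\frac12(\nabla u+\nabla u^\top)$, the fluid content $\theta$ and the pressure $p$. The energy is $\E_\ell=\int_\Omega e_\ell(\phi)+W$, where
\[
W=\tfrac12(\eps(u)-\T(\phi)):\C(\phi)(\eps(u)-\T(\phi))+\tfrac12M(\phi)(\theta-\alpha(\phi)\div u)^2 .
\]
The Cahn--Hilliard--Biot system \cite{SBNR,SB} without sources reads
\begin{equation}\label{E:CHB}
\begin{aligned}
\pt\phi&=\div(m(\phi)\nabla\mu),\\
\mu&=-\ell\Delta\phi+\ell^{-1}\Psi'(\phi)+\partial_\phi W,\\
0&=\div\sigma,\qquad\sigma=\C(\phi)(\eps(u)-\T(\phi))-\alpha(\phi)pI,\\
\pt\theta&=\div(\kappa(\phi)\nabla p),\\
p&=M(\phi)(\theta-\alpha(\phi)\div u),
\end{aligned}
\end{equation}
with $u=0$ and homogeneous Neumann conditions for $\phi,\mu,p$ on $\partial\Omega$. The \emph{Cahn--Larch\'e system} is the case $\alpha=0$, $\theta=p=0$.

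Let $\EE=WI-\nabla u^\top\sigma$ be the Eshelby tensor. Smooth solutions satisfy $\div(K_\ell+\EE)=\mu\nabla\phi+p\nabla\theta$. Hence, for all tangential $X$,
\begin{equation}\label{E:inner}
\int_\Omega(K_\ell(\phi)+\EE):\nabla X=\int_\Omega\phi\div(\mu X)+\theta\div(pX).
\end{equation}

\subsection{Sharp-interface system}
In the limit, $\phi=\pm1$ in two regions separated by an interface $\Gamma(t)$. Let $n$ be its normal pointing into $\{\phi=1\}$, $v_\Gamma$ its normal velocity, and $\jump f=f^+-f^-$. The problem predicted in \cite{LLJ,SB} consists of $\Delta\mu=0$ and the last three equations of \eqref{E:CHB} in each phase, the same boundary conditions for $\mu,u,p$, and
\begin{equation}\label{E:sharp}
\begin{gathered}
\jump\mu=\jump p=0,\qquad\jump u=\jump\sigma n=0,\\
2v_\Gamma+\jump{m\nabla\mu}\cdot n=0,\qquad\jump\theta v_\Gamma+\jump{\kappa\nabla p}\cdot n=0,\\
2\mu=-\gamma\div_\Gamma n+n\cdot\jump{\EE-p\theta I}n
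\end{gathered}
\end{equation}
on $\Gamma(t)$. Apart from the last line, the weak form of this problem is that of \eqref{E:CHB}$_{1,3,4,5}$ with $\phi=\pm1$. The last line is the Gibbs--Thomson law. Together with a right contact angle, its weak form for an interface described by a varifold $V$ is
\begin{equation}\label{E:GT}
\delta V(X)+\int_\Omega\EE:\nabla X=\int_\Omega\phi\div(\mu X)+\theta\div(pX)\quad\text{for all tangential }X.
\end{equation}

\subsection{Discussion}\label{S:discussion}
To pass from \eqref{E:inner} to \eqref{E:GT}, one has to control the discrepancy in \eqref{E:KV}. Chen's estimate \cite{Chen} uses the $L^2$-norm of $v=\mu-\partial_\phi W$. This norm is available for constant moduli, where $\partial_\phi W$ grows linearly in the strain. The integrality theorems of \cite{HT,Tonegawa,RS,NW} require Sobolev bounds or curvature-type bounds on $v$. In our case $\partial_\phi W$ is quadratic, and \ref{P:Meyers} bounds $v$ and $\EE$ only in $L^q$ with $q$ slightly larger than one. In particular, \eqref{E:GT} does not show that $\delta V$ is a measure.

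We show that any $q>1$ suffices. A finite resolvent iteration replaces $\phi$ by a function that is smooth at scale $\ell$ and whose positive discrepancy is $O(\ell^\beta)$ in $L^1$. This rate compensates the logarithm lost in the monotonicity formula, which then holds at most points.

For the comparison with a classical solution, we use the relative entropy of Fischer, Hensel, Laux and Simon \cite{FHLS} and their splitting into good and bad times. Their weak--strong uniqueness proof for the Mullins--Sekerka flow represents the weak interface as a $C^1$ graph at good times. We do not have such a representation. Instead, we combine an $H^{-1}$ estimate with a rough energy estimate whose error is allowed to be linear in the distance between the solutions.

\section{Sharp-interface limit of the Cahn--Hilliard--Biot model}\label{S:main}

In this section, we state the main theorems and prove the first one.

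\begin{assumption}\label{A}
The coefficients satisfy the following.
\begin{enumerate}[label=(A\arabic*),leftmargin=1cm]
\item $m,\kappa\in C^0(\R)$ are bounded above and below by positive constants.
\item $\C,M,\alpha$ are bounded $C^1$ functions on $\R$, and $\inf M>0$. The tensor $\C$ has the usual symmetries and is uniformly positive definite on symmetric matrices.
\item $(1+|s|)(|\C'(s)|+|M'(s)|+|\alpha'(s)|)$ is bounded.
\item $\T\in C^1(\R;\R^{d\times d}_{\rm sym})$ has a bounded derivative.
\end{enumerate}
\end{assumption}

This covers Vegard's law and the usual interpolations between two arbitrary materials, which are constant outside a bounded interval. With $U=1+|\phi|+|\nabla u|+|\theta|$, it implies
\begin{equation}\label{E:growth}
(1+|\phi|)|\partial_\phi W|+|\EE|+p^2\lesssim U^2 .
\end{equation}

\begin{definition}
A \emph{variational solution} of \eqref{E:CHB} is a tuple with
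\begin{gather*}
\phi\in L^\infty(0,T;H^1\cap L^4),\quad u\in L^\infty(0,T;H^1_0),\quad\theta\in L^\infty(0,T;L^2),\\
\mu,p\in L^2(0,T;H^1),\quad\pt\phi,\pt\theta\in L^2(0,T;(H^1)')
\end{gather*}
that solves \eqref{E:CHB} weakly, with test functions in $H^1\cap L^\infty$ for \eqref{E:CHB}$_2$, and satisfies for a.e.\ $t$ both \eqref{E:inner} and
\begin{equation}\label{E:EI}
\E_\ell(t)+\int_0^t\!\!\int_\Omega m(\phi)|\nabla\mu|^2+\kappa(\phi)|\nabla p|^2\le\E_\ell(0).
\end{equation}
Here $\E_\ell(0)$ is the minimum over $u$ of the energy at $(\phi(0),\theta(0))$.
\end{definition}

Sufficiently regular solutions belong to this class. In particular, if $d\le3$ and $\phi(t)\in C(\Ob)$, elliptic regularity gives $\phi(t)\in W^{2,3}$ and $u(t)\in H^2$, which justifies the derivation of \eqref{E:inner}. For $d=2$ this applies to every weak solution, because \ref{P:Meyers} gives $\Delta\phi(t)\in L^{r/2}$.

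\begin{theorem}[Global sharp-interface limit]\label{T:global}
Let Assumption \ref{A} hold and $d\ge2$. Variational solutions exist for every $\ell$ and all data $\phi(0)\in H^1\cap L^4$, $\theta(0)\in L^2$.

Let $(\phi_j,\mu_j,u_j,\theta_j,p_j)$ be any variational solutions with $\ell_j\to0$, $\E_{\ell_j}(0)\to\E_0<\infty$ and $\sup_j|\langle\phi_j(0)\rangle|<1$. Put $V_j(t)=V_{\ell_j}(\phi_j(t))$. Along a subsequence, the following holds.
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=.9cm]
\item There are $\phi\in L^\infty(0,T;BV(\Omega;\{\pm1\}))$, $\mu,u,\theta,p$ and varifolds $V_t$ such that
\begin{align*}
\phi_j&\to\phi\ \text{ in }C([0,T];L^2),&\theta_j&\to\theta\ \text{ in }C([0,T];(H^1)'),\\
(\nabla u_j,\theta_j,p_j)&\to(\nabla u,\theta,p)\ \text{ in }L^2(\OT),&(\mu_j,p_j)&\rightharpoonup(\mu,p)\ \text{ in }L^2(0,T;H^1),
\end{align*}
and $V_j(t)\,dt\to V_t\,dt$.
\item The energy is equipartitioned: $\xi_{\ell_j}(\phi_j)\to0$ in $L^1(\OT)$.
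\item The limit solves \eqref{E:CHB}$_{1,3,4,5}$ weakly. For a.e.\ $t$, the pair $(V_t,\mu(t))$ satisfies \eqref{E:GT}, and
\[
\|V_t\|(\Ob)+\int_\Omega W(t)+\int_0^t\!\!\int_\Omega m(\phi)|\nabla\mu|^2+\kappa(\phi)|\nabla p|^2\le\E_0 .
\]
\item For a.e.\ $t$, the pair $(V_t,\mu(t))$ is the barycenter of a probability measure $\PP_t$ on the cluster points $(V,\mu')$ of $(V_j(t),\mu_j(t))_j$. For $\PP_t$-a.e.\ pair, $V$ is an integral interface for $\phi(t)$ and $(V,\mu')$ satisfies \eqref{E:GT}.
\end{enumerate}
\end{theorem}

For the second result, we consider the Cahn--Larch\'e system with $m=1$. A \emph{classical solution} on $[0,T]$ is a solution $(\bar\phi,\bar\mu,\bar u)$ of the sharp-interface system such that $\Gamma(t)\subset\Omega$ is a smooth family of nonempty closed hypersurfaces, and $\bar\mu,\bar u$ are smooth up to the boundary of each space-time phase. Its energy is $\bar\E(t)=\gamma\HH(\Gamma(t))+\int_\Omega\bar W$.

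\begin{theorem}[Convergence to classical solutions]\label{T:classical}
Let Assumption \ref{A} hold, $d\in\{2,3\}$ and $m=1$, and let a classical solution exist on $[0,T]$. Let $(\phi_\ell,\mu_\ell,u_\ell)$ be variational solutions of the Cahn--Larch\'e system with $\phi_\ell(0)\to\bar\phi(0)$ in $L^1$ and $\E_\ell(0)\to\bar\E(0)$. Then, as $\ell\to0$,
\begin{gather*}
\phi_\ell\to\bar\phi\text{ in }C([0,T];L^2),\quad u_\ell\to\bar u\text{ in }L^2(0,T;H^1),\quad\mu_\ell\rightharpoonup\bar\mu\text{ in }L^2(0,T;H^1),
\end{gather*}
and $e_\ell(\phi_\ell)\,dx\,dt\rightharpoonup\gamma\HH\llcorner\Gamma(t)\,dt$.
\end{theorem}

We point out what is not claimed. Theorem \ref{T:global} does not exclude higher multiplicities, and the average $V_t$ need not be integral itself. For $d\ge3$, we do not show that every weak solution satisfies \eqref{E:inner}. Theorem \ref{T:classical} is not proved with the fluid coupling.

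Both theorems rest on the following time-independent result.

\begin{theorem}[Equipartition and integrality]\label{T:static}
Let $q\in(1,2]$ and $\ell_j\to0$. Let $\phi_j\in H^1\cap L^4$ be weak solutions of $-\ell_j\Delta\phi_j+\ell_j^{-1}\Psi'(\phi_j)=v_j$ with the homogeneous Neumann condition. Assume that, for some functions $k_j\ge0$ and all tangential $X$,
\begin{gather*}
\Big|\int_\Omega K_{\ell_j}(\phi_j):\nabla X\Big|\le\int_\Omega k_j(|X|+|\nabla X|),\\
\|e_{\ell_j}(\phi_j)\|_{L^1}+\|(1+|\phi_j|)v_j\|_{L^q}+\|k_j\|_{L^q}\le C .
\end{gather*}
If $\phi_j\to\phi$ in $L^1$ and $V_{\ell_j}(\phi_j)\to V$, then $\xi_{\ell_j}(\phi_j)\to0$ in $L^1(\Omega)$, and $V$ is an integral interface for $\phi$.
\end{theorem}

Given Theorem \ref{T:static}, the proof of Theorem \ref{T:global} has five steps.
\begin{enumerate}
\item \textbf{Strong convergence.} We prove compactness of strain and pressure without using $\nabla\phi$.
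\item \textbf{Existence.} We check that the implicit time discretization used in \cite{Garcke03} for the Cahn--Larch\'e system yields variational solutions.
\item \textbf{Energy estimates.} We derive bounds that are uniform in $\ell$.
\item \textbf{Limit at a fixed time.} We apply Theorem \ref{T:static}.
\item \textbf{Limit process.} We average over the cluster points at each time.
\end{enumerate}

\begin{proof}[Proof of Theorem \ref{T:global}]
\leavevmode

\step{Step 1 (Strong convergence).}
Consider any sequence that satisfies \eqref{E:CHB}$_{3,5}$ and
\begin{equation}\label{E:weakconv}
\begin{aligned}
\phi_j&\to\phi\text{ in }L^2(\OT),&\theta_j&\to\theta\text{ in }L^2(0,T;(H^1)'),\\
u_j&\rightharpoonup u\text{ in }L^2(0,T;H^1_0),&p_j&\rightharpoonup p\text{ in }L^2(0,T;H^1).
\end{aligned}
\end{equation}
The coefficients $\C_j=\C(\phi_j)$, $M_j$, $\alpha_j$ converge boundedly in measure, and $\T_j$ converges in $L^2$. Hence the limit satisfies \eqref{E:CHB}$_{3,5}$. We test \eqref{E:CHB}$_3$ with $u_j$ and \eqref{E:CHB}$_5$ with $p_j/M_j$. In the sum, the terms $(\alpha_jp_j,\div u_j)_\OT$ cancel:
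\[
\|\C_j^{1/2}\eps(u_j)\|_{L^2(\OT)}^2+\|M_j^{-1/2}p_j\|_{L^2(\OT)}^2=(\C_j\T_j,\eps(u_j))_\OT+(\theta_j,p_j)_\OT .
\]
The right-hand side converges by \eqref{E:weakconv}, and the limit satisfies the same identity. Thus the weakly convergent pair $(\C_j^{1/2}\eps(u_j),M_j^{-1/2}p_j)$ converges in norm. Korn's inequality and \eqref{E:CHB}$_5$ give
\begin{equation}\label{E:strong}
(\nabla u_j,\theta_j,p_j)\to(\nabla u,\theta,p)\quad\text{in }L^2(\OT).
\end{equation}
By \eqref{E:growth}, the quantities $W$, $\EE$, $\partial_\phi W$ and $\phi\,\partial_\phi W$ converge in $L^1(\OT)$.

\step{Step 2 (Existence).}
Fix $\ell$ and a time step $\tau$, and write $y=(\phi,\theta)$. Given $y^k$, let $\|\cdot\|_k$ be the norm on mean-free pairs dual to $(\int m(\phi^k)|\nabla\zeta_1|^2+\kappa(\phi^k)|\nabla\zeta_2|^2)^{1/2}$. For $s\in(0,\tau]$, we minimize
\[
\E_\ell(y,u)+\tfrac1{2s}\|y-y^k\|_k^2\qquad\text{subject to }\langle y\rangle=\langle y^k\rangle .
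\]
Minimizers exist because $W$ is nonnegative and convex in $(\nabla u,\theta)$. A measurable choice defines De Giorgi's interpolant at time $k\tau+s$, and $y^{k+1}$ is its value for $s=\tau$.

The Euler--Lagrange equations are \eqref{E:CHB}$_{2,3,5}$, where $\mu,p\in H^1$ solve
\[
(y-y^k)/s=\big(\div(m(\phi^k)\nabla\mu),\div(\kappa(\phi^k)\nabla p)\big)
\]
and their means are the Lagrange multipliers. We may also compose $(y,u)$ with the inverse flow of a tangential field and add constants to restore the means. After a change of variables, the energy is differentiable along this curve, and $y$ is differentiable in $(H^1)'$. Stationarity gives \eqref{E:inner}.

De Giorgi's identity \cite[Theorem 3.1.4]{AGS} gives \eqref{E:EI} at the grid times, with coefficients frozen at $\phi^k$. The dissipation in it is the mean of the dissipations of the piecewise constant and the De Giorgi interpolant. Testing \eqref{E:CHB}$_2$ with $1$ bounds $\langle\mu\rangle$. Both interpolants are $O(\sqrt\tau)$-close in $(H^1)'$ to the affine one, which is bounded in $H^1(0,T;(H^1)')$. By the Aubin--Lions lemma, both satisfy \eqref{E:weakconv} along a sequence $\tau\to0$, with the same limit $y$.

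By Step 1, both limits satisfy \eqref{E:CHB}$_{2,3,5}$. These equations determine $u,p,\mu$ from $y$, so the two limits agree. We obtain \eqref{E:CHB} and, by lower semicontinuity, \eqref{E:EI}. Finally, we test \eqref{E:CHB}$_2$ with $\phi$, which is admissible by truncation and \eqref{E:growth}:
\[
\int_\OT\ell|\nabla\phi|^2+\tfrac2\ell\phi^4=\int_\OT(\mu-\partial_\phi W)\phi+\tfrac2\ell\phi^2 .
\]
This holds for the interpolants and for the limit, and the right-hand side converges. Hence $\nabla\phi$ converges in $L^2(\OT)$ and $\phi$ in $L^4(\OT)$, and \eqref{E:inner} passes to the limit. If $\alpha=0$ and $\theta(0)=0$, the scheme gives $\theta=p=0$.

\step{Step 3 (Energy estimates).}
Now let $\ell_j\to0$. By \eqref{E:EI} and Korn's inequality, $\|\phi_j\|_{L^4}$, $\|u_j\|_{H^1}$, $\|\theta_j\|_{L^2}$ and $\|e_{\ell_j}(\phi_j)\|_{L^1}$ are bounded uniformly in $j$ and $t$. Moreover, $\nabla\mu_j,\nabla p_j$ are bounded in $L^2(\OT)$, and $\pt\phi_j,\pt\theta_j$ in $L^2(0,T;(H^1)')$.

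As in \cite{Chen}, put $\Phi(s)=\int_0^s\sqrt{2\Psi}$. Then $\Phi(\phi_j(t))$ is bounded in $W^{1,1}$, and $|a-b|^2\lesssim|\Phi(a)-\Phi(b)|$. Thus all $\phi_j(t)$ lie in a compact subset of $L^2$. The Arzel\`a--Ascoli theorem gives the first two convergences in (i). Step 1 gives \eqref{E:strong}, and \eqref{E:CHB}$_{1,3,4,5}$ pass to the limit.

No $\phi(t)$ is constant, because $|\langle\phi(t)\rangle|<1$. Since $\phi_j\to\phi$ in $C([0,T];L^2)$, there are finitely many fields $X\in C_c^\infty(\Omega)^d$ such that, for each $t$ and all large $j$, one of them satisfies $\int\phi_j(t)\div X\ge1$. Inserting it in \eqref{E:inner} yields
\begin{equation}\label{E:mean}
|\langle\mu_j\rangle|\lesssim1+\|\nabla\mu_j\|_{L^2}+\|\nabla p_j\|_{L^2}.
\end{equation}
Hence $b_j=\|\mu_j\|_{H^1}+\|p_j\|_{H^1}$ is bounded in $L^2(0,T)$.

\step{Step 4 (Limit at a fixed time).}
After passing to a subsequence, \eqref{E:strong} holds in $L^2(\Omega)$ for a.e.\ $t$. Fix such a time at which all the equations hold. Consider any further subsequence with $b_j(t)$ bounded, $V_j(t)\to V$ and $\mu_j(t)\rightharpoonup\mu'$ in $H^1$.

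By \ref{P:Meyers} and \eqref{E:CHB}$_{3,5}$, we have $\|U_j\|_{L^r}\lesssim1+\|p_j\|_{H^1}$. Thus
\[
k_j=CU_j(U_j+|\mu_j|+|\nabla\mu_j|+|\nabla p_j|)
\]
is bounded in $L^q$, where $\frac1q=\frac12+\frac1r<1$. By \eqref{E:inner} and \eqref{E:growth}, Theorem \ref{T:static} applies with $v_j=\mu_j-\partial_\phi W$. Hence $\|\xi_{\ell_j}(\phi_j(t))\|_{L^1}\to0$, and $V$ is an integral interface for $\phi(t)$. By \eqref{E:KV} and the strong convergences, \eqref{E:inner} turns into \eqref{E:GT} for $(V,\mu')$.

\step{Step 5 (Limit process).}
By Step 4, for each $\Lambda$ the bounded functions $1_{\{b_j\le\Lambda\}}\|\xi_{\ell_j}(\phi_j)\|_{L^1(\Omega)}$ tend to zero a.e.\ in time. Since $|\{b_j>\Lambda\}|\lesssim\Lambda^{-2}$, this proves (ii).

We apply \ref{P:Young} to $(V_j,\mu_j,b_j)$, with the $L^2$ topology for $\mu_j$ and $F_0=\|\mu\|_{H^1}^2+b^2$. By Step 4, $\PP_t$-a.e.\ pair $(V,\mu')$ has the properties in (iv). By uniform integrability, the barycenters $V_t=\PP_t[V]$ and $\mu(t)=\PP_t[\mu']$ are the weak limits in (i). Equation \eqref{E:GT} is affine in $(V,\mu')$, so it holds for the barycenter. The energy inequality follows from \eqref{E:EI} by lower semicontinuity of the dissipation.
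\end{proof}

\section{Equipartition and integrality}\label{S:static}

We first record a monotonicity formula that is used again in Section \ref{S:classical}. It is Allard's computation \cite{Allard72}, with a reflection at the boundary as in \cite{GJ}.

Let $\mathsf d$ be the signed distance to $\partial\Omega$, smooth on $\{|\mathsf d|\le3r_0\}$ with $r_0\le1$. Put $\mathsf Rx=x-2\mathsf d\nabla\mathsf d$ and $Q=I-2\nabla\mathsf d\otimes\nabla\mathsf d$, so that $\nabla\mathsf R=Q+O(|\mathsf d|)$. For a measure $\lambda$ on $\Ob$ and a matrix field $N$, we define
\[
\tilde\lambda=\lambda+\mathsf R_\#\lambda,\qquad\tilde N\tilde\lambda=N\lambda+\mathsf R_\#(QNQ\,\lambda),
\]
where only the part in $\{|\mathsf d|<2r_0\}$ is reflected. Functions $k$ are extended to $\tilde k$ by reflecting $k\,dx$. For $x\in\Ob$, let $\Theta(t)=\Theta(x,t)=t^{1-d}\tilde\lambda(B_t(x))$.

\begin{lemma}\label{L:mono}
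Let $N$ be symmetric with $0\le N\le2I$, and let $0\le g,k\in L^1(\Omega)$. Assume that, for all tangential $X$,
\begin{equation}\label{E:H}
\Big|\int(I-N):\nabla X\,d\lambda\Big|\le\int_\Omega g|X|+k|\nabla X|,\qquad(\tr N-1)\lambda\le k\,dx .
\end{equation}
Let $x\in\Ob$. For $t\le r_0$ and every $C^1$ field $Y$ supported in $B_t(x)$,
\begin{equation}\label{E:refl}
\Big|\int(I-\tilde N):\nabla Y\,d\tilde\lambda\Big|\lesssim\|\nabla Y\|_{L^\infty}\Big(\int_{B_t(x)}(t\tilde g+\tilde k)+t\tilde\lambda(B_t(x))\Big).
\end{equation}
If $0<\rho<R\le r_0$ and
\begin{equation}\label{E:modulus}
t^{1-d}\int_{B_t(x)}(t\tilde g+\tilde k)\le\mathfrak m(t)(1+\Theta(t))\quad\text{for }\rho\le t\le R,
\end{equation}
then, for each $a\in[\frac12,1)$,
\begin{equation}\label{E:mono}
(a^{d-1}-L)\Theta(\rho)\le\Theta(R)+L,\qquad L=C_a\Big(R+\int_\rho^R\mathfrak m(t)\frac{dt}t\Big).
\end{equation}
\end{lemma}

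\begin{proof}
The field $X=Y+Q\,Y\circ\mathsf R$ is tangential. On the support of its second term in $\Ob$ we have $|\mathsf d|\le t$. Hence the gradient of that term is $Q(\nabla Y\circ\mathsf R)Q+O(t\|\nabla Y\|_{L^\infty})$, and \eqref{E:refl} follows.

Let $\chi$ be smooth and nonincreasing, with $\chi=1$ on $[0,a]$ and $\chi=0$ on $[1,\infty)$. Write $\varsigma=|y-x|/t$, $Y=\chi(\varsigma)(y-x)$ and $\Theta_\chi(t)=t^{1-d}\int\chi(\varsigma)\,d\tilde\lambda$. Since $\tilde N\ge0$ and $\chi'\le0$,
\[
(I-\tilde N):\nabla Y\ge(d-1)\chi+\varsigma\chi'-(\tr\tilde N-1)\chi .
\]
The integral of $(d-1)\chi+\varsigma\chi'$ is $-t^d\Theta_\chi'(t)$. Thus $\Theta_\chi'\ge-C_a(1+\mathfrak m(t)/t)(1+\Theta)$. Moreover, $a^{d-1}\Theta(at)\le\Theta_\chi(t)\le\Theta(t)$, and $a^{d-1}\Theta\le\Theta(R)$ on $[aR,R]$. With $\Theta^*=\sup_{[\rho,R]}\Theta$, we get $a^{d-1}\Theta^*\le\Theta(R)+L(1+\Theta^*)$, which implies \eqref{E:mono}.
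\end{proof}

To verify \eqref{E:modulus}, we apply \ref{P:Bes} to $\tilde k^s\,dx$ and use H\"older's inequality. For $s\ge1$ and $\Lambda>0$, this gives
\begin{equation}\label{E:good}
t^{1-d}\int_{B_t(x)}\tilde k\lesssim\Lambda^{1/s}t^{1-1/s}(1+\Theta(t))\quad\text{for all }t\le r_0,
\end{equation}
except for $x$ in a set of $\lambda$-measure $\lesssim\Lambda^{-1}\|k\|_{L^s}^s$.

\begin{proof}[Proof of Theorem \ref{T:static}]
It suffices to argue along subsequences. In Steps 1 and 2 we omit $j$, take $\ell$ small, and write
\[
\epsilon=\ell^{q-1},\qquad|\zeta|_s^s=\frac1\ell\int_\Omega|\zeta|^s,\qquad\|\zeta\|_\ell^2=\int_\Omega\ell|\nabla\zeta|^2+\frac1\ell\zeta^2 .
\]
By assumption, $|(1+|\phi|)\ell v|_q^q\lesssim\epsilon$. Since the conjugate exponent satisfies $q'\ge q$, we have $|\zeta|_{q'}^{q'}\lesssim|\zeta|_q^q$ whenever $|\zeta|\le2$.

\step{Step 1 (Smoothing).}
Let $\psi_0$ be the truncation of $\phi$ to $[-1,1]$, and put $\phi_*=\phi-\psi_0$ and $P_*=\Psi'(\phi)1_{\{|\phi|>1\}}$. Then $|P_*|\ge4|\phi_*|$, and $P_*\phi_*\ge2\Psi(\phi)$ on $\{|\phi|>1\}$. We test the equation with bounded, nondecreasing Lipschitz functions of $\phi$ whose moduli increase to that of $|P_*|^{q-2}P_*$. This gives $|P_*|_q\le|\ell v|_q$. Testing with truncations of $\phi_*$ then gives
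\begin{equation}\label{E:outside}
\|\phi_*\|_\ell^2+\frac1\ell\int_{\{|\phi|>1\}}\Psi(\phi)\lesssim\int_\Omega|v\phi_*|\le|(1+|\phi|)\ell v|_q\,\big|\min(|\phi_*|,1)\big|_{q'}\lesssim\epsilon .
\end{equation}

The polynomial $\mathsf p(s)=4s-\Psi'(s)=6s-2s^3$ maps $[-1,1]$ onto $[-4,4]$. For $i=0,1,2$, we solve the homogeneous Neumann problems
\[
(4-\ell^2\Delta)\psi_{i+1}=\mathsf p(\psi_i).
\]
By the maximum principle, $|\psi_i|\le1$. Set $\psi=\psi_3$ and
\[
f=-\ell^2\Delta\psi+\Psi'(\psi)=\mathsf p(\psi_2)-\mathsf p(\psi_3).
\]
In the variable $x/\ell$, local $W^{2,s}$ and Schauder estimates bound $\psi_1$ in $C^{1,1/2}$ and $\psi_2,\psi_3$ in $C^{3,1/2}$, uniformly up to the boundary. Thus
\begin{equation}\label{E:smooth}
|\nabla^i\psi|+|\nabla^if|\lesssim\ell^{-i},\qquad i\le3 .
\end{equation}

Next, $(4-\ell^2\Delta)(\phi-\psi_1)=f_1:=\ell v+4\phi_*-P_*$, and $|f_1|_q^q\lesssim\epsilon$. The same $L^q$ test gives $4|\phi-\psi_1|_q\le|f_1|_q$, so $|\psi_0-\psi_1|_q^q\lesssim\epsilon$. Testing with the bounded function $\psi_0-\psi_1$ and using \eqref{E:outside} yields $\|\psi_0-\psi_1\|_\ell^2\lesssim\epsilon$. Subtracting consecutive Neumann problems gives $\|\psi_{i+1}-\psi_i\|_\ell\lesssim\|\psi_i-\psi_{i-1}\|_\ell$. Hence
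\begin{equation}\label{E:close}
\|\phi-\psi\|_\ell^2+\|f\|_\ell^2\lesssim\epsilon .
\end{equation}
Since $\sqrt\Psi$ is Lipschitz on $[-1,1]$, \eqref{E:outside} and \eqref{E:close} show that $e_\ell$, $\xi_\ell$ and $K_\ell$ change by $O(\epsilon^{1/2})$ in $L^1$ when $\phi$ is replaced by $\psi$.

\step{Step 2 (Positive discrepancy).}
Let $a\le\frac12$. Let $\zeta$ be the continuous odd function on $[-1,1]$ with $\zeta(s)=s-1$ on $[1-a,1]$ that is linear on $[a-1,1-a]$. Then $|\zeta|\le\sqrt{2\Psi}$ and $\zeta\Psi'\ge0$ everywhere, and $\zeta\Psi'\ge\Psi$ for $|s|\ge1-a$. For $0\le\eta\in C^1(\Ob)$, we test the equation of $\psi$ with $\eta\zeta(\psi)/\ell$ and obtain
\begin{equation}\label{E:neck}
\int_{\{|\psi|>1-a\}}\eta\,e_\ell(\psi)\le4a\int_\Omega\eta\,e_\ell(\psi)+C\epsilon^{1/2}\|\eta\|_{C^1}.
\end{equation}

We now use Modica's maximum principle \cite{Modica}, with a concave perturbation as in \cite{HT}. We work in the variable $y=x/\ell$. Let $\delta$ be small with $\ell\le\delta^3$. We claim:
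\begin{equation}\label{E:Modica}
\text{if }|f|+|\nabla f|\le\delta^3\text{ on }B_{\delta^{-3}}(y_0),\quad\text{then }\big(\tfrac12|\nabla\psi|^2-\Psi(\psi)\big)(y_0)\le3\delta .
\end{equation}
Put $Z(s)=\Psi(s)+\delta(2-s^2)$ and $P=\frac12|\nabla\psi|^2-Z(\psi)$. Then
\begin{align*}
\nabla P&=\nabla^2\psi\nabla\psi-Z'\nabla\psi,\\
\Delta P&=|\nabla^2\psi|^2-Z'\Psi'+2\delta|\nabla\psi|^2-\nabla f\cdot\nabla\psi+Z'f .
\end{align*}
Where $P>0$, we have $|\nabla\psi|^2\ge2\delta$ and $|\nabla^2\psi|^2\ge Z'^2-2|Z'||\nabla P|/|\nabla\psi|$. Also $Z'(Z'-\Psi')\ge0$ on $[-1,1]$. At such points of the ball,
\begin{equation}\label{E:subsol}
\Delta P\ge4\delta^2-C\delta^{-1/2}|\nabla P|-C\delta^3 .
\end{equation}
Choose $0\le b\le1$, bounded in $C^2$, with outer normal derivative $1$ on $\partial(\Omega/\ell)$. Consider
\[
P_1=P-C_0\delta^6|y-y_0|^2-C_1\delta^3b .
\]
For large $C_0$, we have $P_1\le0$ on $\partial B_{\delta^{-3}}(y_0)$. The Neumann condition implies that the normal derivative of $P$ on $\partial(\Omega/\ell)$ is $O(\ell)$. For large $C_1$, that of $P_1$ is therefore negative. So a positive maximum of $P_1$ would be interior. There $|\nabla P|\le C\delta^3$ and $\Delta P\le C\delta^3$, which contradicts \eqref{E:subsol} for small $\delta$. Thus $P_1(y_0)\le0$, which proves \eqref{E:Modica}.

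By \eqref{E:smooth}, a point with $|f|+|\nabla f|>\delta^3$ is the center of a unit ball on which $\int(f^2+|\nabla f|^2)\,dy\gtrsim\delta^{6+3d}$. We take a maximal $3$-separated set of such points and use \eqref{E:close}. In the variable $x$, the hypothesis of \eqref{E:Modica} then fails only on a set of volume $\lesssim\ell\delta^{-6-6d}\epsilon$. On that set $\xi_\ell(\psi)\lesssim1/\ell$, and elsewhere $\xi_\ell(\psi)\le3\delta/\ell$. The set $\{|\psi|\le1-a\}$ has volume $\lesssim\ell a^{-2}$, and on its complement we use \eqref{E:neck}. Altogether,
\begin{equation}\label{E:rate}
\int_\Omega\xi_\ell(\psi)_+\lesssim\delta^{-6-6d}\epsilon+\delta a^{-2}+a+\epsilon^{1/2}\lesssim\ell^\beta,\qquad\beta=\frac{q-1}{18d+21},
\end{equation}
for the choice $\delta=\epsilon^{1/(6d+7)}$, $a=\delta^{1/3}$.

\step{Step 3 (Densities).}
Write $\lambda_j=e_{\ell_j}(\psi_j)\,dx$ and $K_{\ell_j}(\psi_j)\,dx=(I-N_j)\lambda_j$. By Steps 1 and 2, \eqref{E:H} holds with $g=k_j$ and $k=k_j+k_j'$, where $\|k_j'\|_{L^1}\lesssim\ell_j^\beta$. We have $\lambda_j\to\lambda:=\|V\|$, and we may assume that $N_j\lambda_j\to N\lambda$ and $k_j\rightharpoonup k$ in $L^q$. Then $N\ge0$, $\tr N\le1$ by \eqref{E:rate}, and $(\lambda,N)$ satisfies \eqref{E:H} with $g=k$.

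By \eqref{E:good} with $\Lambda\to\infty$, for $\lambda$-a.e.\ $x$ condition \eqref{E:modulus} holds for all $t\le r_0$ with $\mathfrak m(t)=C_xt^{1-1/q}$. In \eqref{E:mono}, we let first $\rho\to0$, then $R\to0$, and then $a\to1$. This shows that $\lim_{t\to0}\Theta(x,t)$ exists and is finite.

To see that the limit is positive, fix $a_0\le\frac12$. Let $A_j$ be the set of points with $|\psi_j|\le1-a_0$ at which \eqref{E:good} holds relative to $\lambda_j$, both for $k_j$ with $(s,\Lambda)=(q,1/a_0)$ and for $k_j'$ with $(s,\Lambda)=(1,\ell_j^\beta/a_0)$. By \eqref{E:neck}, $\lambda_j(\Ob\setminus A_j)\le Ca_0+o(1)$. For $x\in A_j$, \eqref{E:smooth} gives $\Theta_j(x,\ell_j)\ge c(a_0)>0$. We apply \eqref{E:mono} with $\rho=\ell_j$ and $a=\frac12$. Here
\[
L\le C(a_0)\big(R^{1-1/q}+\ell_j^\beta|\log\ell_j|\big),
\]
so $\Theta_j(x,R)\ge c'(a_0)>0$ for each $R\le R(a_0)$ and all large $j$. Thus $\tilde\lambda$ has positive lower density on $A=\bigcap_i\overline{\bigcup_{j\ge i}A_j}$. Moreover, $\lambda(A)\ge\limsup_j\lambda_j(A_j)\ge\lambda(\Ob)-Ca_0$. We now let $a_0\to0$. A similar use of the covering theorem occurs in the approach of De Rosa and Pigati described in \cite[Appendix B]{LPS}.

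\step{Step 4 (Rectifiability and equipartition).}
By \ref{P:Preiss} and differentiation of measures, $\tilde\lambda\llcorner\Ob=\vartheta\HH\llcorner\Sigma$ with $\Sigma$ rectifiable. For $\lambda$-a.e.\ $x$, the blow-ups of $\tilde\lambda$ converge to $\vartheta(x)\HH\llcorner\nu^\perp$ with $\nu=\nu_\Sigma(x)$, the point $x$ is a Lebesgue point of $\tilde N$, and $t^{1-d}\int_{B_t(x)}\tilde k\to0$. Blowing up \eqref{E:refl} gives
\[
\int_{\nu^\perp}(I-\tilde N(x)):\nabla Y\,d\HH=0\qquad\text{for all }Y\in C^1_c(\R^d)^d .
\]
Hence $\tilde N(x)\nu=\nu$. Since $\tilde N\ge0$ and $\tr\tilde N\le1$, it follows that $\tilde N=\nu\otimes\nu$. On $\partial\Omega$ we have $\tilde\lambda=2\lambda$, $\tilde N=\frac12(N+QNQ)$ and $Q\nu=-\nu$. So $\nu\cdot N\nu=1$, and $N=\nu\otimes\nu$ there too.

Consequently, $\int\xi_{\ell_j}(\psi_j)\to\int(\tr N-1)\,d\lambda=0$. With \eqref{E:rate} and Step 1, this gives $\xi_{\ell_j}(\phi_j)\to0$ in $L^1$. By \eqref{E:KV}, the mean of $\nu'\otimes\nu'$ over the directions $\nu'$ of $V$ at $x$ is $N(x)$, which has rank one. Therefore $V=\lambda\otimes\delta_{\nu_\Sigma}$.

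\step{Step 5 (Integrality).}
Extend $\psi_j$ and $\phi$ across $\partial\Omega$ by composition with $\mathsf R$. By the Neumann condition, the extension of $\psi_j$ is $C^{1,1}$, with the bounds \eqref{E:smooth} for $i\le2$. In $B_t(x)$, its energy, discrepancy and stress differ from the reflected measures by $O(t)\tilde\lambda_j$.

Fix $x$ as in Step 4, with $\nu$ the last coordinate direction, and write $y=(y',y_d)$. After discarding an $\HH$-null set, the blow-up $\phi_\infty$ of $\phi$ at $x$ is $\pm\operatorname{sign}y_d$ if $x\in J_\phi$, and constant otherwise.

Choose $t_i\to0$ and then $j_i$ large enough. We obtain $\ell_i'=\ell_{j_i}/t_i\to0$ and functions $w_i(y)=\psi_{j_i}(x+t_iy)$, with densities $e_i,\xi_i,K_i$ of width $\ell_i'$, such that in the ball $\{|y|<2\}$:
\begin{enumerate}[label=(\alph*)]
\item $e_i\,dy\to\vartheta(x)\HH\llcorner\{y_d=0\}$, and $w_i\to\phi_\infty$ in $L^1$;
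\item $\int|\xi_i|+\ell_i'|\nabla_{y'}w_i|^2\to0$, by Step 4;
\item $|\int K_i:\nabla Y|\le o(1)\|\nabla Y\|_{L^\infty}$ for compactly supported $Y$, by \eqref{E:refl};
\item $\int_{\{|w_i|>1-a\}}e_i\le Ca+o(1)$ for all $a\le\frac12$, by \eqref{E:neck}.
\end{enumerate}
Let $\chi\in C^1_c(-1,1)$ equal $1$ on $[-\frac12,\frac12]$, and put $F_i(y')=\int\chi(y_d)e_i\,dy_d$ for $|y'|<1$. We insert $Y=\chi(y_d)(Y'(y'),0)$ in (c). Every term except $\int F_i\div Y'$ contains a factor $\nabla_{y'}w_i$ and is negligible by (b). Lemma \ref{L:constancy} gives $F_i\to\vartheta(x)$ in measure.

Fix $a$. By Chebyshev's inequality, there are segments $\{y_i'\}\times[-1,1]$ with the following properties. The integral of $e_i$ tends to $\vartheta(x)$, and its part over $\{|w_i|>1-a\}$ is at most $C'a$. The integrals of $|\xi_i|$, $\ell_i'|\nabla_{y'}w_i|^2$, $|w_i-\phi_\infty|$ and $e_i1_{\{|y_d|\ge1/2\}}$ tend to zero.

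Put $g_i(s)=w_i(y_i',\ell_i's)$. The functions $\frac12g_i'^2-\Psi(g_i)$ are uniformly Lipschitz and tend to zero in $L^1$, hence uniformly. Likewise, on the two end pieces $|y_d|\ge\frac12$ we have $|g_i|>1-a$ for large $i$, with the sign of $\phi_\infty$. Each component of $\{|g_i|\le1-a\}$ is therefore a strictly monotone transition between $a-1$ and $1-a$. Its energy is $\gamma_a+o(1)$, where $\gamma_a=\int_{a-1}^{1-a}\sqrt{2\Psi}$. The number of components is odd exactly if $x\in J_\phi$.

Hence $|\vartheta(x)-\mathsf n\gamma_a|\le C'a$ for an integer $\mathsf n$ of this parity. As $a\to0$, we find that $\vartheta(x)/\gamma$ is such an integer. On $\partial\Omega$ it is even and $\lambda=\tilde\lambda/2$, so $\lambda/\gamma$ has integer multiplicity there as well. The parity condition in the definition of an integral interface is understood in $\Omega$, where $J_\phi$ is defined; none is imposed on $\partial\Omega$.
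\end{proof}

\section{Convergence to classical solutions}\label{S:classical}

In this section, $d\le3$, $m=1$ and $\alpha=\theta=p=0$. Let $s$ be the signed distance to $\Gamma=\Gamma(t)$, positive where $\bar\phi=1$. Choose $s_1\le1$ such that, for all $t$, the function $s$ is smooth on $\{|s|\le2s_1\}\subset\Omega$. There we put $n=\nabla s$ and let $P$ be the projection onto $\Gamma$. We extend $n$ smoothly to $\Ob$, and functions on $\Gamma$ by composition with $P$.

Integration by parts shows that the classical solution satisfies \eqref{E:CHB}$_{1,3}$ weakly, and \eqref{E:GT} with $\bar V=\gamma\HH\llcorner\Gamma\otimes\delta_n$. Moreover,
\begin{equation}\label{E:classical}
\gamma\Delta s-n\cdot\jump\EE n+2\bar\mu=0\ \text{ on }\Gamma,\qquad\bar\E(t)+\int_0^t\|\nabla\bar\mu\|_{L^2}^2=\bar\E(0).
\end{equation}
From now on, jumps refer to the classical solution.

\begin{proof}[Proof of Theorem \ref{T:classical}]
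Consider any limit given by Theorem \ref{T:global}. In Steps 1--4, we fix a time and a pair $(V,\mu)$ as in part (iv). We write $\lambda=\|V\|$, $z=\phi-\bar\phi$ and $w=\mu-\bar\mu$, and note that $\langle z\rangle=0$. On $J_\phi$, we orient the normal $\nu$ of $V$ so that it points into $\{\phi=1\}$.

Fix an even function $\eta\in C_c^\infty(-s_1,s_1)$ with $\eta(0)=1$ and $0\le\eta(s)\le1-s^2$ for $|s|\le s_1$. We measure the error by
\[
\X=\lambda(\Ob)-\gamma\int_{J_\phi}\eta(s)\,n\cdot\nu\,d\HH,\quad\Z=\|\nabla(-\Delta)^{-1}z\|_{L^2}^2,\quad\D=\|\nabla w\|_{L^2}^2,
\]
where $\Delta$ is the Neumann Laplacian. The relative entropy $\X$ is that of \cite{FHLS}. It controls the mass of $\lambda-\gamma\HH\llcorner J_\phi$ and the integrals of $s^2$ and $|\nu-n|^2$ over $J_\phi$. By the divergence theorem,
\begin{equation}\label{E:Xid}
\X=\lambda(\Ob)-\gamma\HH(\Gamma)+\tfrac\gamma2(z,\div(\eta n))_\Omega .
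\end{equation}

Let $\delta>0$ be small, to be fixed in Step 4, and put
\[
\Q=\delta\X+\delta^{-3}\Z .
\]
In Steps 1--4 we assume $\X+\|z\|_{L^1}\le\epsilon_0$, with $\epsilon_0$ small depending on $\delta$. Until $\delta$ is fixed, constants do not depend on $\delta$, the time or the pair. Testing \eqref{E:GT} with $\eta n$ gives $|\langle\mu\rangle|\lesssim1+\D^{1/2}$, as in \eqref{E:mean}.

\step{Step 1 (Lipschitz approximation).}
We construct $h\colon\Gamma\to[-s_1/2,s_1/2]$ with $|\nabla h|\lesssim1$ such that its normal graph $\Gamma_h$ and the corresponding phase function $\phi_h$ satisfy
\begin{equation}\label{E:graph}
\|h\|_{H^1(\Gamma)}^2+|\nabla(\phi-\phi_h)|(\Omega)\lesssim\X,\qquad\|\phi-\phi_h\|_{L^1}\lesssim\X^{3/2}.
\end{equation}
Here $\phi_h=\operatorname{sign}(s-h)$ in $\{|s|<s_1\}$, and $\phi_h=\bar\phi$ elsewhere.

For $y\in\Gamma$, call $\{y+\tau n(y):|\tau|<s_1\}$ a column. On a.e.\ column, $\phi$ jumps exactly at the finitely many points of $J_\phi$, in the direction given by the sign of $\nu\cdot n$. The set $J^b=J_\phi\cap(\{|s|>s_1/2\}\cup\{\nu\cdot n<\frac12\})$ has area $\lesssim\X$. Call a column regular if it contains a jump and misses $J^b$. It then contains exactly one jump.

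The relative isoperimetric inequality in the components of $\{|s|>s_1/2\}$ shows that $z\ne0$ there only on a set of volume $\lesssim\X$. Hence the columns without a jump, and thus all irregular columns, have measure $\lesssim\X$. In each column, the number of upward jumps exceeds that of downward jumps by at most one. By the area formula, the part of $J_\phi$ outside the regular columns has area $\lesssim\X$.

Let $b\in C_c^\infty(-s_1,s_1)$ with $b(\tau)=\tau$ for $|\tau|\le s_1/2$, and put
\[
h_0(y)=-\tfrac12\int b'(\tau)\phi(y+\tau n(y))\,d\tau .
\]
On regular columns, $h_0$ is the height of the jump. Differentiation in $y$ involves only directions orthogonal to $n$. Hence $h_0\in BV(\Gamma)$ and $|\nabla h_0|\lesssim P_\#(|\nu-n|\HH\llcorner(J_\phi\cap\{|s|<s_1\}))$. This measure is the sum of a function with squared $L^2$-norm $\lesssim\X$ and a measure of mass $\lesssim\X$.

The maximal function of $|\nabla h_0|$ is therefore at most $1$ outside a set of measure $\lesssim\X$, and $h_0$ is Lipschitz off that set. Let $h$ be a Lipschitz extension, truncated at $\pm s_1/2$. On $\{h=h_0\}$, the bounded function $\nabla h$ agrees a.e.\ with the absolutely continuous part of $\nabla h_0$. Over the regular columns in this set, $J_\phi$ and $\Gamma_h$ agree with their orientations. This proves the first estimate in \eqref{E:graph}. The second follows from the relative isoperimetric inequality, since $d/(d-1)\ge\frac32$.

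If $\X=0$, then $z=0$ and the estimates below are trivial, so let $\X>0$. The Lipschitz bound gives $\|h\|_{L^\infty}^{d+1}\lesssim\|h\|_{L^2}^2$, hence $\|h\|_{L^\infty}\lesssim\X^{1/4}$. We test $z$ with $h$ times a fixed cutoff in $s$ and use \eqref{E:graph}. This gives
\begin{equation}\label{E:interp}
\|h\|_{L^2}^2\lesssim\Z^{1/2}\X^{1/2}+\X^{7/4}\lesssim\delta\Q .
\end{equation}
Since $\dim\Gamma\le2$, the Gagliardo--Nirenberg inequality yields
\begin{equation}\label{E:cubic}
\|h\|_{L^3}^3\lesssim\|h\|_{L^2}^2\|h\|_{H^1}\lesssim\Z^{1/2}\X+\X^2 .
\end{equation}
Finally, $\|z\|_{L^1}\lesssim\X^{1/2}$, and for every fixed Lipschitz function $f$,
\begin{equation}\label{E:lin}
(z,f)_\Omega=-2\int_\Gamma hf\,d\HH+O(\Q).
\end{equation}

\step{Step 2 (Elastic estimates).}
Extend $\bar u$ from each phase to a smooth function $u^\pm$ on $\Ob$. Let $F^\pm=\nabla u^\pm$, and let $\sigma^\pm,W^\pm,\EE^\pm$ be the associated quantities for the material $\pm1$. For such a pair $f^\pm$, we let $\bar f$ select the sign according to $\bar\phi$, and $\hat f=\bar f+\frac z2\jump f$ according to $\phi$. We put
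\[
G=\nabla u-\hat F=\nabla(u-\bar u)-\tfrac z2\jump F,\qquad S=\C(\phi)G=\sigma-\bar\sigma-\tfrac z2\jump\sigma .
\]
Call a smooth matrix field $B$ \emph{normal} if $B=Bn\otimes n$ on $\Gamma$, and \emph{tangent} if $Bn=0$ on $\Gamma$. By \eqref{E:sharp}, $\jump F$ is normal and $\jump\sigma$ is tangent. The scalar product of a normal and a tangent field is $O(|s|)$.

Let $\chi\in C_c^\infty(-2,2)$ equal $1$ on $[-1,1]$. We define a corrector and an error function by
\[
\psi=\chi(s/\delta)(|s-h|-|s|),\qquad\omega=1_{\{\phi\ne\phi_h\}}+1_{\{|s|<2\delta\}}\big(|\nabla h|+|h|/\delta\big).
\]
We may assume $\|h\|_{L^\infty}\le\delta$. Direct differentiation, \eqref{E:graph} and \eqref{E:interp} give
\begin{equation}\label{E:omega}
|\nabla\psi-zn|+|\psi|+|zs|\lesssim\omega\lesssim1,\qquad\int_\Omega\omega^2+|z|\omega\lesssim\Q .
\end{equation}
Consequently,
\begin{equation}\label{E:divcurl}
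zB=\nabla(\psi Bn)+O(\omega)\ \text{ for normal }B,\qquad zB=A_B+O(\omega)\ \text{ for tangent }B,
\end{equation}
where $(A_B)_{ij}=\sum_k\partial_k(\psi(B_{ij}n_k-B_{ik}n_j))$ is divergence free.

Put $u'=u-\bar u-\frac12\psi\jump Fn\in H^1_0$. By \eqref{E:divcurl}, $G=\nabla u'+O(\omega)$, and $S$ is divergence free up to a term $O(\omega)$. Applying \ref{P:Meyers} to $u'$, we obtain
\begin{equation}\label{E:G}
\int_\Omega|G|^2+|G|^r\lesssim\Q .
\end{equation}
For tangent $B$, it follows that, up to errors $O(\Q)$,
\[
\int zG:B=\int G:A_B=-\tfrac12\int z\jump F:A_B=-\tfrac12\int z^2\jump F:B=0 .
\]
For normal $B$, the same chain applies with $S$, $\nabla(\psi Bn)$ and $\jump\sigma$. Thus
\begin{equation}\label{E:layer}
\Big|\int zG:B\Big|\lesssim\Q\ \text{ for tangent }B,\qquad\Big|\int zS:B\Big|\lesssim\Q\ \text{ for normal }B .
\end{equation}

We first apply this to the energy. We have $W=\hat W+\hat\sigma:G+O(|G|^2)$. By \eqref{E:layer}, $\int\hat\sigma:G=-\frac12\int z\bar\sigma:\jump F+O(\Q)$. On $\Gamma$, $\jump W-\sigma^\pm:\jump F=n\cdot\jump\EE n$. Hence, by \eqref{E:lin},
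\[
\int_\Omega W-\bar W=-\int_\Gamma h\,n\cdot\jump\EE n\,d\HH+O(\Q).
\]
Together with \eqref{E:Xid}, \eqref{E:lin} and \eqref{E:classical}, this gives
\begin{equation}\label{E:R}
\mathcal R:=\lambda(\Ob)+\int_\Omega W-\bar\E-(\bar\mu,z)_\Omega=\X+O(\Q).
\end{equation}

Next, we treat the Eshelby term for the test field
\[
X=s\,\chi(s/H)\,n,\qquad H=2\|h\|_{L^\infty}+\X^{1/4}\lesssim\X^{1/4}.
\]
This field is bounded in $C^1$ and vanishes on $\Gamma$. On $\{z\ne0\}$, we have $X=O(\omega)$ and $\nabla X=n\otimes n+O(\omega)$. Define
\[
A^\pm=(X\cdot\nabla)\sigma^\pm+\sigma^\pm\div X-\sigma^\pm\nabla X^\top,\qquad B^\pm=(X\cdot\nabla)F^\pm+F^\pm\nabla X .
\]
In the phase $\{\phi=\pm1\}$, we have $G:(X\cdot\nabla)\sigma^\pm=S:(X\cdot\nabla)F^\pm$. Expanding $\EE$ therefore gives
\[
(\EE-\hat\EE):\nabla X=G:\hat A-S:\hat B+O(|G|^2).
\]
Since $X=0$ on $\Gamma$, the field $\bar B=\nabla(\bar FX)$ is the gradient of a compactly supported Lipschitz function. For the same reason, $\bar A_{ik}=\sum_j\partial_j(\bar\sigma_{ik}X_j-\bar\sigma_{ij}X_k)$ is divergence free in $\Omega$. Thus
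\[
2\int G:\hat A-S:\hat B=\int z\big(G:\jump A-\jump F:\bar A-S:\jump B+\jump\sigma:\bar B\big).
\]
On $\{z\ne0\}$, the field $A^\pm$ equals the tangent field $\sigma^\pm(I-n\otimes n)$ up to $O(\omega)$, and $B^\pm$ equals the normal field $F^\pm n\otimes n$ up to $O(\omega)$. By \eqref{E:omega}, \eqref{E:G} and \eqref{E:layer}, the right-hand side is $O(\Q)$. Finally, $\int\bar\EE:\nabla X=0$, because $\div\bar\EE=0$ in each phase. With \eqref{E:lin}, we conclude that
\begin{equation}\label{E:Esh}
\int_\Omega\EE:\nabla X=-\int_\Gamma h\,n\cdot\jump\EE n\,d\HH+O(\Q).
\end{equation}

\step{Step 3 (Tilt controls the relative entropy).}
In this step and the next, we assume $\D\le\delta^2$, so that $\|\mu\|_{H^1}\lesssim1$. Put
\[
J^H=J_\phi\cap\{|s|\le H\},\qquad\mathcal I=\int_{J^H}1-(\nu\cdot n)^2\,d\HH .
\]
We claim that
\begin{equation}\label{E:tilt}
\lambda(\Ob)-\gamma\HH(J^H)\lesssim\Q,\qquad\X\lesssim\mathcal I+\Q .
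\end{equation}

By \eqref{E:GT}, condition \eqref{E:H} holds with $N=\nu\otimes\nu$, $g=|\nabla\mu|$ and $k=C(1+|\mu|+|G|^2)$. Since $H^1\subset L^6$, we have $\int_{B_t\cap\Omega}1+|\mu|+t|\nabla\mu|\lesssim t^{d-1/2}$. Call $x$ \emph{good} if \eqref{E:good} holds for $|G|^2$ with exponent $r/2$ and $\Lambda=1$. By \eqref{E:G}, the other points have $\lambda$-measure $\lesssim\Q$. At good points, \eqref{E:mono} holds for all $\rho<R$ with $L\le C_aR^{\beta'}$, where $\beta'=\min(\frac12,1-\frac2r)$.

Let $\gamma_*$ be $\gamma$ times the volume of the unit ball of $\R^{d-1}$. By integrality, $\Theta(x,0+)$ is a positive integer multiple of $\gamma_*$ for $\lambda$-a.e.\ $x$. If $|s(x)|>H$, then \eqref{E:graph} gives $\Theta(x,H/2)\lesssim\X H^{1-d}\lesssim\X^{1/2}$. By \eqref{E:mono}, a good point of this kind has density less than $\gamma_*$. Such points form a $\lambda$-null set.

Now let $|s(x)|\le H$. We fix $a$ close to $1$ and then $R$ small. For small $\X$, \eqref{E:graph} gives $\Theta(x,R)\le\frac54\gamma_*$. At good points, \eqref{E:mono} then yields
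\begin{equation}\label{E:threehalves}
\Theta(x,\rho)\le\tfrac32\gamma_*\quad\text{for all }\rho\le R .
\end{equation}
So a.e.\ good point has multiplicity one and, by parity, lies in $J^H$. This proves the first claim in \eqref{E:tilt}.

For the second claim, we use the two-point argument from Allard's Lipschitz approximation \cite{Allard72}. Let $\Sigma_1$ be the set of good points $x\in J^H$ of density $\gamma_*$ such that
\[
\int_{B_\rho(x)}1-(\nu\cdot n)^2\,d\lambda\le\epsilon_1\lambda(B_\rho(x))\quad\text{for all }\rho\le R .
\]
There is $\epsilon_1>0$, independent of $\delta$, such that $P$ is injective on $\Sigma_1$ for small $\X$.

Otherwise, there are configurations with $\epsilon_1,\X\to0$ and two points of $\Sigma_1$ in the same column. Their distance is at most $2H\to0$, and we rescale so that they become $0$ and a unit vector. By \eqref{E:threehalves}, a subsequence of the rescaled measures converges to some $\lambda_\infty$, and the unit vectors converge to some $e$. The rescaled first variations vanish by \eqref{E:refl}, and so does the tilt. Hence $\lambda_\infty$ is the product of Lebesgue measure on $e^\perp$ and a measure on $\R e$. By \eqref{E:threehalves}, the latter has mass at most $\frac32\gamma$. On the other hand, \eqref{E:mono} at the two points gives $\lambda_\infty(B_\rho(0))\ge\gamma_*\rho^{d-1}$ and $\lambda_\infty(B_\rho(e))\ge\gamma_*\rho^{d-1}$ for all $\rho$. So that measure has two atoms of mass at least $\gamma$, a contradiction.

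By \ref{P:Bes} and the first claim, $\HH(J_\phi\setminus\Sigma_1)\lesssim\mathcal I+\Q$. Consider a column through a point of $\Sigma_1$ with $\nu\cdot n\le-\frac12$. Either it meets $J_\phi\setminus\Sigma_1$, or its only jump is downward. In the second case, $\phi\ne\phi_h$ for $H<s<s_1$, so these columns have measure $\lesssim\X^{3/2}$. The area formula gives
\[
\HH\big(J^H\cap\{\nu\cdot n\le-\tfrac12\}\big)\lesssim\mathcal I+\Q .
\]
On the rest of $J^H$, we have $1-\nu\cdot n\le2(1-(\nu\cdot n)^2)$. Moreover, $\int_{J^H}1-\eta(s)\,d\HH\lesssim\|h\|_{L^2}^2+H^2\X\lesssim\Q$. The second claim follows from the definition of $\X$.

\step{Step 4 (Testing the Gibbs--Thomson law).}
We insert the field $X$ of Step 2 in \eqref{E:GT}. With $\zeta(s)=s\chi(s/H)$,
\[
(I-\nu\otimes\nu):\nabla X=\zeta'(s)(1-(\nu\cdot n)^2)+\zeta(s)(\Delta s-\nu\cdot\nabla n\,\nu).
\]
By \eqref{E:tilt}, the first term integrates to $\gamma\mathcal I+O(\Q)$. In the second, we replace $\lambda$ by $\gamma\HH\llcorner\Gamma_h$ at the cost $O(H\X)$, and use $|\nu\cdot\nabla n\,\nu|\lesssim|\nabla h|^2$ on $\Gamma_h$. Thus
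\begin{equation}\label{E:surf}
\delta V(X)=\gamma\mathcal I+\gamma\int_\Gamma h\Delta s\,d\HH+O(\Q).
\end{equation}

Since $X=0$ on $\Gamma$, the right-hand side of \eqref{E:GT} equals $\int z\div(\mu X)$. With $s_H=\min(|s|,H)$, it differs from $(z,\mu)_\Omega$ by at most a constant times
\[
\int_\Omega|z|s_H(|\mu|+|\nabla\mu|)+\int_{\{\phi\ne\phi_h\}}|\mu|\lesssim\Q+\D^{1/2}\|zs_H\|_{L^2}+\X^{5/4}.
\]
Here we split $\mu=\bar\mu+\langle w\rangle+(w-\langle w\rangle)$ in the first integral and used $\mu\in L^6$ in the second. By \eqref{E:graph} and \eqref{E:cubic},
\[
\|zs_H\|_{L^2}^2\lesssim\|h\|_{L^3}^3+H^2\X^{3/2}\lesssim\Z^{1/2}\X+\X^2 .
\]
We now combine this with \eqref{E:Esh}, \eqref{E:surf} and \eqref{E:lin} for $f=\bar\mu$. The terms linear in $h$ cancel by \eqref{E:classical}, and we are left with
\[
\gamma\mathcal I\le(z,w)_\Omega+C\Q+C\D^{1/2}(\Z^{1/4}\X^{1/2}+\X).
\]
We use \eqref{E:tilt}, $\D\le\delta^2$ and Young's inequality, and fix $\delta$ so small that the terms $C\delta\X$ are absorbed, here and in \eqref{E:R}. With $\mathcal Y=(\X+\Z)1_{\{\D\le\delta^2\}}$, this gives
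\begin{equation}\label{E:static}
c\,\mathcal Y\le(z,w)_\Omega+C\Z+C\Z^{1/2}\D,\qquad\mathcal R\ge-C\Z
\end{equation}
for some $c>0$. Both inequalities also hold if $\D>\delta^2$. Indeed, then $|(z,w)_\Omega|\le\delta^{-1}\Z^{1/2}\D$, and \eqref{E:R} did not use a bound on $\D$.

\step{Step 5 (Evolution of the error).}
Let $t_0$ be maximal with $z=0$ on $[0,t_0]$, and suppose $t_0<T$. By \eqref{E:EI} and \ref{P:Young}, for a.e.\ $t$ and $\PP_t$-a.e.\ pair,
\[
\lambda(\Ob)+\int_\Omega W(t)+\int_0^t\PP_\tau\big[\|\nabla\mu\|_{L^2}^2\big]\,d\tau\le\bar\E(0).
\]
We subtract the energy identity in \eqref{E:classical}, and test $\pt z=\Delta\PP_t[w]$ with the Lipschitz function $\bar\mu$. Since $z=0$ and $\nabla\PP_\tau[w]=0$ for $\tau<t_0$, we obtain
\begin{equation}\label{E:relen}
\mathcal R+\int_{t_0}^t\PP_\tau[\D]\,d\tau\le-\int_{t_0}^t\PP_\tau\big[(\nabla\bar\mu,\nabla w)_\Omega+(z,\pt\bar\mu)_\Omega\big]\,d\tau .
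\end{equation}
Even without smallness, Korn's inequality gives $\|\nabla(u-\bar u)\|_{L^2}^2\lesssim\|z\|_{L^1}$, so $|\mathcal R-\X|\lesssim\|z\|_{L^1}^{1/2}$ by \eqref{E:Xid}. By \eqref{E:relen} and the continuity of $z$, the condition $\X+\|z\|_{L^1}\le\epsilon_0$ therefore holds $\PP_t$-a.e.\ for a.e.\ $t$ in some interval $(t_0,t_0+\tau_0)$.

On this interval, let $Y=\eta(s)v_\Gamma n$, so that $\pt\bar\phi=-Y\cdot\nabla\bar\phi$. Using \eqref{E:GT} for both solutions, we find
\[
-(\nabla\bar\mu,\nabla w)_\Omega=\int\bar\phi\div(wY)=(\delta V-\delta\bar V)(Y)+\int(\EE-\bar\EE):\nabla Y-\int z\div(\mu Y).
\]
The first two terms on the right are $O((\X+\Z)^{1/2})$ by \eqref{E:graph} and \eqref{E:G}. The last is at most $\frac12\D+C\|z\|_{L^1}$. We decrease $\epsilon_0$ so that $C(\X+\Z)^{1/2}\le\frac14\D$ whenever $\D>\delta^2$. Then \eqref{E:relen} and \eqref{E:static} give
\begin{equation}\label{E:level1}
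\int_{t_0}^t\PP_\tau[\D]\,d\tau\lesssim\Z(t)+\int_{t_0}^t\PP_\tau[\mathcal Y^{1/2}]\,d\tau .
\end{equation}
On the other hand, $\frac12\Z'=-\PP_t[(z,w)_\Omega]$. Hence \eqref{E:static} also gives
\begin{equation}\label{E:level0}
\Z(t)+\int_{t_0}^t\PP_\tau[\mathcal Y]\,d\tau\lesssim\int_{t_0}^t\Z+\Z^{1/2}\PP_\tau[\D]\,d\tau .
\end{equation}
Let $\mathcal A=\sup\Z+\int\PP_\tau[\mathcal Y]\,d\tau$, both taken over $(t_0,t_0+\tau_0)$. By \eqref{E:level1}, $\int\PP_\tau[\D]\,d\tau\lesssim\mathcal A+(\tau_0\mathcal A)^{1/2}$. Inserting this in \eqref{E:level0} yields
\[
\mathcal A\lesssim\big(\tau_0+\tau_0^{1/2}+\mathcal A^{1/2}\big)\mathcal A .
\]
Since $\mathcal A\to0$ as $\tau_0\to0$, we get $\mathcal A=0$ for small $\tau_0$. This contradicts the choice of $t_0$.

Thus $\phi=\bar\phi$ and $u=\bar u$ on $[0,T]$. Now \eqref{E:relen}, with $t_0$ replaced by $0$, gives $\lambda(\Ob)\le\gamma\HH(\Gamma)$. Hence $V=\bar V$ for a.e.\ $t$ and $\PP_t$-a.e.\ pair. The limit of the chemical potentials has the same gradient as $\bar\mu$ by \eqref{E:CHB}$_1$, and the same mean by \eqref{E:GT}. As the limit does not depend on the subsequence, the whole family converges.
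\end{proof}

\end{document}
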